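\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\A}{\f A}\newcommand{\E}{\f E}\newcommand{\B}{\f B}
\newcommand{\F}{\f F}\newcommand{\G}{\f G}\newcommand{\J}{\f J_s}
\newcommand{\R}{\mathbb R}\newcommand{\So}{\mathcal S}
\newcommand{\Om}{\Omega}\newcommand{\Oc}{\Omega_c}
\newcommand{\eps}{\varepsilon}\newcommand{\ls}{\lesssim}
\renewcommand{\t}{\partial_t}
\newcommand{\tet}{\tilde\theta}\newcommand{\tz}{\tilde z}\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}

\begin{document}
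\title{Global regularity and uniqueness of weak entropy solutions to a model in induction hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-dimensional model of induction hardening in which an energy balance and an ODE for the phase fraction are coupled to the eddy current equations with a temperature-dependent conductivity. For regular data of arbitrary size we construct a global strong solution with H\"older continuous temperature, and we prove that it is the only weak entropy solution. For the Coulomb-gauged variant studied by H\"omberg and Lasarzik, we prove weak-strong uniqueness without their convexity and decay hypotheses, and unconditional uniqueness for axisymmetric data. The main observation is that, around any point, the conductivity oscillates on only a bounded number of dyadic scales.
\end{abstract}

\setcounter{tocdepth}{2}
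\tableofcontents

\section{Introduction and main results}
\textit{Induction hardening} gives a steel component a hard surface and leaves its core ductile. An alternating current in a coil drives eddy currents in a thin layer of the work piece. The dissipated power turns this layer into austenite, and quenching turns it into martensite. Since the conductivity depends on the temperature and the permeability on the phase, the heat acts back on the field that produces it.

Weak solutions to models of this kind were constructed in~\cite{H,KWZ}. H\"omberg, Petzold and Rocca~\cite{HPR} obtained global existence and uniqueness when the electric conductivity does not depend on the temperature and the heat conductivity is constant. H\"omberg and Lasarzik~\cite{HL} admitted temperature-dependent coefficients and introduced \textit{weak entropy solutions}. They proved existence and, under convexity assumptions, agreement with a regular solution as long as one exists. For the Maxwell--heat system without phase transitions, weak solutions and their partial regularity are studied in~\cite{Yin,HTY}. H\"older estimates for the linear eddy current system are known if the conductivity is independent of time or has some regularity in time~\cite{KK}. We know of no earlier global regularity or uniqueness theorem for general large data in three dimensions with a temperature-dependent conductivity.

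We prove such a theorem here. Energy conservation bounds the Joule heat only in $L^1$. By scaling, regularity requires its integral over a parabolic cylinder of radius $r$ to be small compared with $r^3$. We obtain the bound $r^{4-\delta}$ for every $\delta>0$. The temperature is a supersolution, so each scale on which it oscillates raises its infimum on smaller cylinders by a fixed amount. Once this infimum is large, the conductivity is almost constant. Hence only boundedly many scales are bad, and on all others Maxwell's equation is a perturbation of one with frozen coefficients. The air transmits the field instantaneously, but the skin effect makes this coupling weak enough.

The use of a scalar supersolution to produce smallness in a system goes back to work on harmonic maps~\cite{Ca,GH}. Morrey bounds for the Joule heat are familiar from the thermistor problem~\cite{YL}, where the field equation is scalar and elliptic.

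The rest of this section contains the model, the results and the linear $L^2$-theory. Global existence is proved in Sec.~\ref{sec:ex} and uniqueness in Sec.~\ref{sec:ws}.

\subsection{Model}
A bounded Lipschitz domain $D\subset\R^3$ contains the disjoint closures of two $C^2$ domains, the work piece $\Om$ and the inductor $\Sigma$. We put $\Oc=\Om\cup\Sigma$. The rest of $D$ is air. A free energy $\psi(\theta,z)$ defines the entropy $s=-\psi_\theta$ and the internal energy $e=\psi+\theta s$. The system of~\cite{HL} for the temperature $\theta$, the phase $z$ and the vector potential $\A$ reads
\begin{subequations}\label{sys}
\begin{align}
\t e(\theta,z)-\di(\kappa(\theta,z)\nabla\theta)&=\sigma(\theta)|\t\A|^2&&\text{in }\Om,\label{temp}\\
\sigma\t\A+\curl(\mu^{-1}\curl\A)&=\J&&\text{in }D,\label{max}\\
\tau(\theta)\t z+\psi_z(\theta,z)&=0&&\text{in }\Om,\label{phase}
\end{align}
\end{subequations}
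with $\f n\cdot\kappa\nabla\theta=0$ on $\partial\Om$, $\f n\times\A=0$ on $\partial D$, and initial data $(\theta_0,z_0,\A_0)$. In $\Om$ we have $\sigma=\sigma(\theta)$ and $\mu=\mu(z)$. In $\Sigma$ both are positive constants. In the air, $\sigma=0$ and $\mu$ is a positive constant. The source $\J$ is supported in $\Sigma$. We fix an arbitrary $T>0$ and write
\[
\nu=1/\mu,\qquad \B=\curl\A,\qquad \E=\t\A|_{\Oc},\qquad \Om_T=\Om\times(0,T).
\]

\subsection{Hypotheses and function spaces}
Let $H_0(\curl)$ be the space of fields in $L^2(D)$ with curl in $L^2(D)$ and zero tangential trace. Let $\mathcal N$ consist of its curl-free elements that vanish on $\Oc$. We use two spaces,
\[
V_M=\{\f v\in H_0(\curl):\f v\perp\mathcal N\},\qquad V_C=\{\f v\in H_0(\curl):\di\f v=0\}.
\]
Testing~\eqref{max} with $V_M$ is the same as testing it with all of $H_0(\curl)$. So this choice gives~\eqref{max} in the sense of distributions and merely fixes the gauge in the air. In~\cite{HL,HPR}, solutions and test functions are taken from $V_C$, which gives~\eqref{max} up to a gradient. The two formulations differ in general.

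On both spaces, $\|\f v\|_{L^2(\Oc)}+\|\curl\f v\|_{L^2(D)}$ is equivalent to the graph norm. For $V_C$ this follows from its compact embedding into $L^2$ and the analyticity of harmonic fields. For $V_M$, write $\f v=\f w+\nabla q$ with $\|\f w\|_{L^2}\le C\|\curl\f v\|_{L^2}$ (see~\cite{ABDG}). Extend $q|_{\Oc}$, minus its mean on each component, to $q'\in H^1_0(D)$. Then $\f v-\f w-\nabla q'\in\mathcal N$, which gives the claim.

\begin{assumption}\label{A1}
The free energy $\psi\in C([0,\infty)\times\R)\cap C^{1,1}_{\rm loc}((0,\infty)\times\R)$ satisfies $\psi(0,\cdot)\ge0$ and
\[
|\psi_z|+|\psi_{zz}|+(1+\theta)|\psi_{z\theta}|\le C,\qquad 0<c\le-\theta\psi_{\theta\theta}\le C.
\]
We have $\kappa=\tilde\kappa(\theta)\bar\kappa(z)$. The functions $\tilde\kappa,\bar\kappa,\sigma,\tau,\mu$ are continuous with values in $[c,C]$. Moreover, $\bar\kappa$ and $\sigma$ are locally Lipschitz, and $\mu,\tau\in C^1$ with $|\mu'|+|\theta\tau'|\le C$.
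\end{assumption}
Apart from the upper bound on $\sigma$ and the two Lipschitz conditions, these are hypotheses of the existence theorem in~\cite{HL}. The next assumption is used for existence, and the one after it for uniqueness.

\begin{assumption}\label{A2}
The limit of $\sigma(\theta)$ as $\theta\to\infty$ exists. We have $\J\in H^1(0,T;L^2(\Sigma))$, $z_0\in W^{1,6}(\Om)$, $\theta_0\in H^1(\Om)\cap L^\infty(\Om)$ with $\inf\theta_0>0$, and $\A_0\in V_M$. There are $f_0\in L^\infty(\Om)$ and $\f j_0\in L^6(\Oc)$ such that
\[
(\kappa(\theta_0,z_0)\nabla\theta_0,\nabla\varphi)=(f_0,\varphi),\qquad(\nu_0\B_0,\curl\f v)=(\f j_0,\f v)
\]
for all $\varphi\in H^1(\Om)$ and $\f v\in V_M$, where $\nu_0=1/\mu(z_0)$ and $\B_0=\curl\A_0$.
\end{assumption}
For example, $\theta_0$ and $z_0$ may be constant and $\A_0=0$.

\begin{assumption}\label{A3}
The functions $\nabla^2\psi$, $\tilde\kappa$ and $\mu'$ are locally Lipschitz for $\theta>0$, $z\in\R$.
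\end{assumption}

We write $a\ls b$ for $a\le Cb$. Suprema and infima are essential ones, and $\|\cdot\|$ without index is the $L^2$-norm over the whole domain of a function.

\subsection{Weak entropy solutions and main results}
Let $V$ be $V_M$ or $V_C$. For $V=V_C$ the following is the definition of~\cite{HL}.

\begin{definition}\label{def:weak}
A weak entropy solution in $V$ is a triple with $0<\theta\in L^\infty(0,T;L^1(\Om))$ and
\begin{gather*}
\log\theta\in L^2(0,T;H^1)\cap L^\infty(0,T;L^1),\qquad z\in W^{1,\infty}(0,T;L^\infty)\cap L^2(0,T;H^1),\\
\A\in C_w([0,T];V)\cap H^1(0,T;L^2(\Oc)),\qquad z(0)=z_0,\quad\A(0)=\A_0,
\end{gather*}
such that~\eqref{phase} holds a.e., \eqref{max} holds when tested with $V$, and for a.e.\ $t$
\begin{gather}
\int_\Om s\vartheta\Big|_0^t+\int_0^t\!\!\int_\Om\big(\f q\cdot\nabla\vartheta-s\t\vartheta\big)\ge\int_0^t\!\!\int_\Om\pi\vartheta,\label{entropy}\\
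\Big[\int_\Om e+\int_D\frac\nu2|\B|^2\Big]_0^t-\int_0^t\!\!\int_\Om\frac{\t\nu}2|\B|^2+\int_0^t\!\!\int_\Sigma\sigma|\E|^2\le\int_0^t\!\!\int_\Sigma\J\cdot\E.\label{energy}
\end{gather}
Here $0\le\vartheta\in W^{1,1}(0,T;L^\infty)\cap L^2(0,T;H^1)$ is arbitrary, the values at time $0$ are those of the data, and
\[
\f q=\kappa\nabla\log\theta,\qquad\pi=\kappa|\nabla\log\theta|^2+\big(\sigma|\E|^2+\tau|\t z|^2\big)/\theta.
\]
\end{definition}

\begin{theorem}\label{thm:ex}
Under Assumptions~\ref{A1} and~\ref{A2} there is a weak entropy solution in $V_M$ for which~\eqref{entropy} and~\eqref{energy} are equalities. For some $\alpha>0$ and all $p<6$ it satisfies
\begin{gather*}
0<\theta\in C^\alpha(\overline{\Om_T})\cap H^1(0,T;L^2)\cap L^2(0,T;W^{1,6}),\qquad z\in L^\infty(0,T;W^{1,6}),\\
\E\in L^\infty(0,T;L^2(\Oc))\cap L^p(\Om_T),\qquad\B\in H^1(0,T;L^2(D))\cap L^\infty(0,T;L^6(\Om)).
\end{gather*}
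If Assumption~\ref{A3} also holds, then $\t\theta\in L^{5/2}(\Om_T)$.
\end{theorem}

\begin{definition}\label{def:reg}
A weak entropy solution is regular if~\eqref{entropy} is an equality, $0<\theta\in C(\overline{\Om_T})$, $\nabla\theta\in L^2(0,T;L^3)$,
\[
|\t\theta|+|\E|^2\in L^a(0,T;L^b(\Om))\quad\text{for some }1\le a<\infty,\ \ \tfrac2a+\tfrac3b=2,
\]
and $\B$ lies in $W^{1,1}(0,T;L^3(\Om))$ or in $H^1(0,T;L^2(\Om))\cap L^\infty(0,T;L^6(\Om))$.
\end{definition}

\begin{theorem}\label{thm:ws}
Let Assumptions~\ref{A1} and~\ref{A3} hold, let $\J\in L^2(0,T;L^2(\Sigma))$, and let $V$ be $V_M$ or $V_C$. A weak entropy solution in $V$ and a regular solution in $V$ with the same data coincide.
\end{theorem}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A3} hold.
\begin{enumerate}
\item[(i)] There is exactly one weak entropy solution in $V_M$, and it is regular on $[0,T]$.
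\item[(ii)] Suppose that $D,\Om,\Sigma,\theta_0,z_0$ are invariant under rotations about an axis, and that $\A_0$ and $\J$ are axisymmetric and azimuthal. Then there is exactly one weak entropy solution in $V_C$, with no symmetry imposed on it, and it is the solution from~(i).
\end{enumerate}
\end{theorem}

\begin{remark}
The weak-strong uniqueness theorem of~\cite{HL} assumes that $\psi\in C^3$ is uniformly convex in $z$, that $\mu\in C^2$ with $\mu^2$ concave, and that the derivatives of $\kappa,\sigma,\tau$ decay like $\theta^{-3}$. Its hypotheses imply all our conditions on the material functions. The regular solutions of~\cite{HL} have $\t\log\theta$, $\di\f q$ and $\t\B$ in $L^1(0,T;L^\infty(\Om))$. By the entropy equality the same holds for $|\E|^2$, so they satisfy Definition~\ref{def:reg} with $a=1$. Thus Theorem~\ref{thm:ws} contains that result.
\end{remark}

\begin{remark}
We do not prove global regularity in $V_C$ without symmetry. There the gradient term couples distant parts of the work piece without any smoothing in time, and our proof of Lemma~\ref{lem:decay} does not apply. Uniqueness also remains open for rough data, and for free energies that are only $C^{1,1}$, although Theorem~\ref{thm:ex} covers the latter.
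\end{remark}

\subsection{Preliminaries}
Let $\sigma$ on $\Oc\times\R$ and $\nu$ on $D\times\R$ be measurable with values in $[c,C]$. Assume that $|\t\nu|\le C$ and that $\nu$ is constant in the air. We consider
\begin{equation}\label{lin}
(\sigma\E,\f v)_{\Oc}+(\nu\B,\curl\f v)_D=(\F,\f v)_{\Oc}+(\G,\curl\f v)_D\qquad(\f v\in V)
\end{equation}
for $\A\in L^2(V)$ with $\E\in L^2$, where $\F,\G\in L^2$.

If $\G=0$, then $\A(t)$ lies in the space $V_1$ of fields whose curl is orthogonal to $\curl\f v$ for all $\f v\in V$ vanishing on $\Oc$. This space embeds injectively into $L^2(\Oc)$. Maximal regularity for symmetric forms that are Lipschitz in time~\cite[Secs.~3, 4]{ADLO} therefore applies: every solution is continuous with values in $V$, and there is exactly one solution for each initial value in $V_1$.

Add~\eqref{lin} at the times $t$ and $t+h$, test with $(\A(t+h)-\A(t))/2h$, and let $h\to0$. If $\G=0$, or if $\G\in W^{1,1}(L^2)$ and $\B\in L^\infty(L^2)$, this gives
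\begin{equation}\label{id}
\frac{d}{dt}\int_D\Big(\frac\nu2|\B|^2-\G\cdot\B\Big)+\int_{\Oc}\sigma|\E|^2=\int_{\Oc}\F\cdot\E+\int_D\Big(\frac{\t\nu}2|\B|^2-\t\G\cdot\B\Big).
\end{equation}

Now consider functions on $(-\infty,t_2)$ that vanish for $t<t_1$, where $t_2-t_1\le T+2$. Let $\|\cdot\|_{1/2}$ and $[\cdot]_{1/2}$ be the norm and the Gagliardo seminorm of $H^{1/2}(-\infty,t_2;L^2(D))$. For time-independent coefficients $\sigma_*,\nu_*$, the Laplace transform of~\eqref{lin} is
\begin{equation}\label{res}
\lambda\sigma_*1_{\Oc}\hat\A+\curl(\nu_*\curl\hat\A)=\hat\F+\curl\hat\G,\qquad\operatorname{Re}\lambda\ge1.
\end{equation}
Here $\F$ is extended beyond $t_2$ by zero and $\G$ by reflection. Put
\[
\rho=|\lambda|^{-1/2},\qquad m(U)=\int_U\big(|\lambda|1_{\Oc}|\hat\A|^2+|\curl\hat\A|^2\big).
\]
The Lax--Milgram lemma gives a unique solution with
\begin{equation}\label{LM}
m(D)\ls\rho^2\|\hat\F\|^2+\|\hat\G\|^2.
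\end{equation}
By the theorems of Plancherel and Paley--Wiener, the frozen problem has a causal solution operator $\E=\So(\F,\G)$ with $\|\So(\F,\G)\|\ls\|\F\|+\|\G\|_{1/2}$. We write $\So\F=\So(\F,0)$. By~\eqref{id}, solutions are unique and
\begin{equation}\label{acc}
\iint\sigma_*|\So\F|^2\le\iint\F\cdot\So\F.
\end{equation}

Suppose that $\chi(x,t)$ satisfies $|\t\chi|\le C$ and vanishes outside a time interval $I$ of length $\ell\le1$. Then $|\chi|\ls\ell$. Since $\int_\R\min(\ell^2,h^2)h^{-2}dh\ls\ell$, we get
\begin{equation}\label{mult}
\|\chi\B\|_{1/2}\ls\ell\,[\B]_{1/2}+\ell^{1/2}\|\B\|_{L^2(D\times I)}.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $\A\in L^\infty(V)$ solve~\eqref{lin} on $(-\infty,t_2)$, with $\A,\F,\G$ vanishing for $t<t_1$. Then
\begin{enumerate}
\item[(i)] $\|\E\|+\sup_t\|\B(t)\|\ls\|\F\|+\|\t\G\|_{L^1(L^2)}$;
\item[(ii)] $\|\B\|_{1/2}\ls\|\E\|+\|\F\|+\|\G\|_{1/2}$;
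\item[(iii)] $\|\E\|\ls\|\F\|+\|\G\|_{1/2}$, provided $\ell=t_2-t_1$ is small in terms of $c$ and $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from~\eqref{id} and Gronwall's lemma.

For (ii), put $\f j=\F-\sigma\E$. Testing with $\A$ bounds $\|\B\|$. Reflect $\A,\f j,\G,\nu$ evenly at $t_2$, take the time difference $\Delta_h$ of the equation and test with $\Delta_h\A$. This yields
\[
c\|\Delta_h\B\|^2\le(\Delta_h\f j,\Delta_h\A)+C\|\Delta_h\G\|^2+Ch^2\|\B\|^2.
\]
Integrate against $h^{-2}dh$ over $(\eps,1)$ and let $\eps\to0$. By Plancherel's theorem and $\int_0^1|e^{i\xi h}-1|^2h^{-2}dh\ls|\xi|$, the first term contributes at most $C\|\f j\|\|\E\|$.

For (iii), freeze $\sigma_*=\sup\sigma$ and $\nu_*=\nu(t_1)$. Then $\E=\So((\sigma_*-\sigma)\E+\F,\G+(\nu_*-\nu)\B)$. By~\eqref{acc} and~\eqref{mult},
\[
\|\E\|\le(1-\inf\sigma/\sigma_*)\|\E\|+C\big(\|\F\|+\|\G\|_{1/2}+\ell^{1/2}\|\B\|_{1/2}\big).
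\]
Insert (ii) and absorb.
\end{proof}

\section{Existence}\label{sec:ex}
In this section $V=V_M$. Fix a small $R_0\le1/2$. It is chosen so that balls of radius at most $R_0$ centred in $\overline{\Oc}$ lie in $D$, meet only one conductor, and meet its boundary in a graph of small slope. For $X=(x_0,t_0)$ with $x_0\in\overline\Om$, put
\[
Q(r)=(B_r(x_0)\cap\Om)\times(t_0-r^2,t_0),\qquad r_j=2^{-j}R_0,\qquad Q_j=Q(r_j).
\]
We say that a function $\sigma$ satisfies the \textit{oscillation condition} at $X$ with bound $N(\cdot)$ if
\begin{equation}\label{osc}
\sum_{j\ge0}(\omega_j-\eps)_+\le N(\eps)\quad\text{for all }\eps>0,\qquad\text{where }\omega_j=\min_{y\in\R}\frac1{|Q_j|}\int_{Q_j}|\sigma-y|.
\end{equation}
This condition is convex in $\sigma$.

\subsection{The energy balance with a given source}
Let $\beta$ be smooth with $c\le\beta_u\le C$ and $|\beta_z|\le C$. Let $z,k$ be given with $|z|+|\t z|+|\t k|\le C$ and $c\le k\le C$. For $0\le T'\le T$ we consider
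\begin{equation}\label{heat}
\t\beta(u,z)-\di(k\nabla u)=f\quad\text{in }\Om\times(-1,T'),
\end{equation}
with zero flux and $u(-1)=u_0\in H^1\cap L^\infty$. For $f\in L^2$, a Galerkin approximation tested with $\t u$ gives a solution with
\begin{equation}\label{heat2}
\|\t u\|+\sup_t\|\nabla u(t)\|\ls1+\|f\|.
\end{equation}
Testing the difference of two equations with $\min(1,(u_1-u_2)_+/\eps)$ and letting $\eps\to0$ gives
\begin{equation}\label{contr}
\frac d{dt}\int_\Om\big(\beta(u_1,z)-\beta(u_2,z)\big)_+\le\int_\Om(f_1-f_2)_+.
\end{equation}

Assume from now on that $f\ge-\Lambda_0$ and $-1/2\le t_0\le T'$. Put $v=u+\Lambda t$ and $b(y,x,t)=\beta(y-\Lambda t,z(x,t))+\Lambda_0t$, with $\Lambda$ so large that the partial derivative $b_t$ is nonpositive. By~\eqref{contr}, $v\ge-C$.

Let $\varphi\ge0$ be Lipschitz, nonincreasing and zero on $[l,\infty)$, and set $H(y,x,t)=\int_y^l\varphi\,b_y$. An integration by parts gives $H=-\varphi b-\int_y^l\varphi'b$. Hence $\t[H(v)]\le-\varphi(v)\t[b(v)]$. Since $\t[b(v)]-\di(k\nabla v)\ge0$, testing with $\varphi(v)\eta^2$ yields
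\begin{equation}\label{cacc}
\frac d{dt}\int_\Om H(v)\eta^2+c\int_\Om|\varphi'(v)||\nabla v|^2\eta^2\le C\int_{\{v<l\}}\frac{\varphi(v)^2}{|\varphi'(v)|}|\nabla\eta|^2+2\int_\Om H(v)\eta\t\eta.
\end{equation}
For $\varphi=(l-y)_+$ these are De Giorgi's inequalities. They imply the classical local bound~\cite[Ch.~II]{LSU}
\begin{equation}\label{DG}
\sup_{Q(r/2)}(l-v)_+\ls r^{-5}\int_{Q(r)}(l-v)_+\qquad(l\in\R,\ r\le R_0).
\end{equation}
The next lemma adapts Moser's logarithmic estimate~\cite{Mo} to a rough heat capacity.

\begin{lemma}\label{lem:growth}
For each $\eps>0$ there is $\vartheta\in(0,1)$ with the following property. Let $4R\le R_0$ and $R^2\le\vartheta a$. If $v\ge l$ in $Q(4R)$ and $|\{v\ge l+a\}\cap Q(R)|\ge\eps|Q(R)|$, then $v\ge l+\vartheta a$ in $Q(\vartheta R)$.
\end{lemma}
\begin{proof}
We take $l=0$ and let constants depend on $\eps$. For $0<\alpha<1/2$ use $\varphi(y)=\big(\frac1{y+\alpha a}-\frac1{a+\alpha a}\big)_+$ on $y\ge0$, and call the primitive $H_\alpha$. Then $0\le H_\alpha\ls\log(1/\alpha)$ and $\varphi^2\le|\varphi'|$. For a spatial cut-off $\eta$ in $B_{4R}$ with $|\nabla\eta|\ls1/R$, and for $t_0-R^2\le t_1\le t\le t_0$, we get
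\begin{equation}\label{log}
\int_\Om H_\alpha(v)\eta^2\Big|_{t_1}^t+c\int_{t_1}^t\!\int_{\{v<a\}}\frac{|\nabla v|^2\eta^2}{(v+\alpha a)^2}\le CR^3.
\end{equation}
By hypothesis we can choose $t_1\le t_0-c_1R^2$ with $|\{v(t_1)\ge a\}\cap B_R|\ge cR^3$.

Consider $P=H_\alpha(0)-H_\alpha(v)$, which lies in $[0,C\log(1/\alpha)]$. We have $P\le C$ where $v\le\alpha a$, and $P\ge c\log(1/\alpha)-C$ where $v\ge a$. Moreover $|\t H_\alpha(0)|\ls1/(\alpha a)$. If $R^2\le\alpha a$, then~\eqref{log} gives
\[
\int_{B_{2R}\cap\Om}P(t)\ge R^3\big(c\log(1/\alpha)-C\big).
\]
Fixing $\alpha$ small, we obtain $|\{v(t)>\alpha a\}\cap B_{2R}|\ge cR^3$ for all $t\in(t_1,t_0)$.

Next use~\eqref{log} with $\alpha'<\alpha/2$ in place of $\alpha$. The function $\log_+\frac{(\alpha+\alpha')a}{v+\alpha'a}$ vanishes where $v>\alpha a$, so Poincar\'e's inequality on $B_{2R}\cap\Om$ applies to it. It follows that
\[
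\big|\{v<\alpha'a\}\cap Q(\sqrt{c_1}R)\big|\ls R^5\,\frac{\log(1/\alpha')}{\log^2(\alpha/2\alpha')}.
\]
For small $\alpha'$, \eqref{DG} at the level $\alpha'a$ gives $v\ge\alpha'a/2$ in $Q(\sqrt{c_1}R/2)$.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $\hat\sigma:\R\to\R$ be bounded and uniformly continuous, with a limit at $+\infty$. Then $\hat\sigma(u)$ satisfies~\eqref{osc}. The bound $N$ is independent of $X$ and $T'$, and depends on $f$ only through $\Lambda_0$.
\end{proposition}
\begin{proof}
We may assume $|\hat\sigma|\le1$. It suffices to bound the number of $j$ with $\omega_{j+2}>\eps$. Choose $a$ such that $|\hat\sigma(y)-\hat\sigma(y')|\le\eps/2$ for $|y-y'|\le2a$. Choose $M$ such that $\hat\sigma$ oscillates by at most $\eps$ on $[M,\infty)$. Take $\vartheta$ from Lemma~\ref{lem:growth} for $\eps/4$, and discard the finitely many $j$ with $r_j^2>a\min(\vartheta,1/\Lambda)$.

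The numbers $l_j=\inf_{Q_j}v\ge-C$ are nondecreasing. Let $\omega_{j+2}>\eps$. Then $l_j\le M+\Lambda T$. On $\{v<l_j+a\}\cap Q_{j+2}$, the function $\hat\sigma(u)$ differs from $\hat\sigma(l_j-\Lambda t_0)$ by at most $\eps/2$. So the rest of $Q_{j+2}$ has measure at least $\eps|Q_{j+2}|/4$. Lemma~\ref{lem:growth} gives $l_{j+i}\ge l_j+\vartheta a$ for some $i=i(\eps)$. Hence each residue class modulo $i$ contains at most $1+(M+\Lambda T+C)/(\vartheta a)$ such indices.
\end{proof}

\begin{lemma}\label{lem:bound}
If $\int_{Q(r)}|f|\le Cr^{7/2}$ for all $X$ and $r\le R_0$, and $\|f\|_{L^1}\le C$, then $|u|\ls1$ in $\Om_{T'}$.
\end{lemma}
\begin{proof}
Let $u^{(j)}$ solve~\eqref{heat} with $f$ replaced by zero on $Q_j$, and put $l_{j+1}=\sup_{Q_{j+1}}u^{(j)}$. By~\eqref{contr}, the means of $|u^{(j)}-u|$ and $|u^{(j)}-u^{(j-1)}|$ over $Q_j$ are at most $Cr_j^{1/2}$. In $Q_j$, the function $-u^{(j)}$ solves an equation of the form~\eqref{heat} without source. Thus~\eqref{DG} gives $l_1\le C$ and
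\[
l_{j+1}\le l_j+Cr_j^{-5}\int_{Q_j}(u^{(j)}-l_j)_++Cr_j^2\le l_j+Cr_j^{1/2}.
\]
So the means of $u$ over the $Q_j$ are bounded above. Lebesgue's differentiation theorem completes the proof.
\end{proof}

\subsection{Maxwell's equation with frozen coefficients}
We first study~\eqref{res} on scales above the skin depth $\rho$, by a compactness argument in the manner of~\cite{AL}.

\begin{lemma}\label{lem:decay}
Let $0<\delta<1$, $x\in\overline{\Oc}$ and $\rho\le r\le R\le R_0$. If $\hat\F$ and $\hat\G$ vanish in $B_R=B_R(x)$, then
\[
\text{(a)}\ \ m(B_r)\ls(r/R)^{3-\delta}m(B_R),\qquad\text{(b)}\ \ m(B_{R/2}\cap\Oc)\ls(\rho/R)^{1-\delta}m(B_R).
\]
\end{lemma}
\begin{proof}
Let $\eta$ be Lipschitz and vanish outside $B_R\cap\Oc$. Testing with $\eta^2\overline{\hat\A}$ gives
\begin{equation}\label{cacc2}
\int\eta^2\,dm\ls\rho^2\int|\nabla\eta|^2\,dm.
\end{equation}
If $B_R\subset\Oc$, this shows $m(B_{R/2})\ls(\rho/R)^2m(B_R)$, and (a) follows by iteration.

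For $x\in\partial\Oc$ we claim the following, with an absolute constant $C_0$. For each $\vartheta<1/4$ we have $m(B_{\vartheta R})\le C_0\vartheta^3m(B_R)$ as soon as $R$ and $\rho/R$ are small enough.

Suppose this fails along a sequence. Rescale to $R=1$ and $m(B_1)=1$, so that $|\lambda_n|\to\infty$. Rotate, flatten the boundary by maps that tend to the identity in $C^1$, and pull the fields back as one-forms. We obtain solutions $\f u_n$ in $U=B_{3/4}$, with conductor $U^-$ and air $U^+$ the two half balls. The coefficients $\sigma_n,\nu_n$ are uniformly elliptic real symmetric matrices, and in $U^+$ the $\nu_n$ converge uniformly to a scalar $\nu_a$.

We have $\f u_n\to0$ in $L^2(U^-)$. Along a subsequence, $\f b_n=\curl\f u_n\rightharpoonup\f b$, where $\f b=0$ in $U^-$, $\di\f b=0$ in $U$ and $\curl\f b=0$ in $U^+$. So $\f b|_{U^+}$ is the gradient of a harmonic function with zero Neumann data on the flat boundary. Reflection gives $\int_{B_{2\vartheta}}|\f b|^2\le C_1\vartheta^3$ with $C_1$ absolute.

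To prove strong convergence, choose $\f a_n$ bounded in $H^1(U)$ and convergent in $L^2(U)$, with $\curl\f a_n=\f b_n$. In $U^-$, the fields $\f u_n-\f a_n=\nabla q_n$ converge in $L^2$. Extend $q_n$ evenly and put $\f v_n=\f a_n+\nabla q_n$. Then $\f v_n=\f u_n$ in $U^-$, $\curl\f v_n=\f b_n$, and $\f v_n\to\f v$ in $L^2(U)$ with $\f v=0$ in $U^-$. Testing with $\eta\bar{\f v}_n$, where $0\le\eta\in C_c^\infty(U)$, gives
\begin{multline*}
\int\eta\big(\lambda_n1_{U^-}\sigma_n\f u_n\cdot\bar{\f u}_n+\nu_n\f b_n\cdot\bar{\f b}_n\big)=-\int\nu_n\f b_n\cdot(\nabla\eta\times\bar{\f v}_n)\\
\longrightarrow-\nu_a\int_{U^+}\f b\cdot(\nabla\eta\times\bar{\f v})=\nu_a\int\eta|\f b|^2.
\end{multline*}
The last equality holds because $\eta\f v$ has zero tangential trace on $\partial U^+$. Consequently the left-hand side tends to zero when $\f b_n$ is replaced by $\f b_n-\f b$. Since $\operatorname{Re}\lambda_n\ge0$, we get $|\lambda_n|\int_{U^-}\eta|\f u_n|^2+\int\eta|\f b_n-\f b|^2\to0$. This is a contradiction if $C_0>C_1$.

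Choosing $C_0\vartheta^\delta\le1$ and iterating proves (a) for $x\in\partial\Oc$. For other $x$, use the interior estimate up to the radius $\operatorname{dist}(x,\partial\Oc)$. For larger radii, use the estimate at a nearest boundary point.

For (b) we may assume $R\ge32\rho$. Let $L$ be the set of points in $B_{3R/4}\cap\Oc$ within distance $\rho$ of $\partial\Oc$. It is covered by $C(R/\rho)^2$ balls of radius $2\rho$. By (a), $m(L)\ls(\rho/R)^{1-\delta}m(B_R)$. Now apply~\eqref{cacc2} to the product of $\min(1,\operatorname{dist}(\cdot,D\setminus\Oc)/\rho)$ and a cut-off between $B_{R/2}$ and $B_{3R/4}$.
\end{proof}

\begin{lemma}\label{lem:off}
Let $\sigma_*$ be constant in $\Om$, and let $0<\delta<1$ and $r\le R\le R_0$.
\begin{enumerate}
\item[(a)] If $\F=0$ and $\G$ is independent of $t$ for $t_0-R^2<t<t_0$, then $\E=\So(\F,\G)$ satisfies $\|\E\|_{L^2(Q(r))}\ls(r/R)^2\|\E\|$.
\item[(b)] If $\F=0$ in $Q(R)$, then $\|\So\F\|_{L^2(Q(r))}\ls(r/R)^{2-\delta}\|\F\|$.
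\item[(c)] If $\F$ is supported in $Q(R)\setminus Q(r+d)$, then $\|\So\F\|_{L^2(Q(r))}\le C_{R/d}\,d^{-5/18}\|\F\|_{L^{9/5}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the inequality~\cite[Sec.~2]{ABDG}
\begin{equation}\label{gaff}
\|\f v\|_{H^1(\Om)}\ls\|\f v\|+\|\curl\f v\|+\|\di\f v\|\qquad\text{if }\f v\cdot\f n=0\text{ on }\partial\Om.
\end{equation}
Where $\F$ vanishes, testing with gradients shows that $\di\E=0$ in $\Om$ and $\E\cdot\f n=0$ on $\partial\Om$. In (a) and (b) we may assume $r\le R/4$.

(a) A difference quotient $\f D$ of $\A$ in time solves the homogeneous equation on $(t_0-R^2/2,t_0)$. Let $\chi(t)$ rise from $0$ at $t_0-R^2/2$ to $1$ at $t_0-R^2/4$. Then $\chi\f D$ solves~\eqref{lin} with source $\sigma_*\chi'\f D$. By~\eqref{id} and~\eqref{gaff}, we get in the limit
\begin{equation}\label{past}
\|\E(t)\|_{L^6(\Om)}\ls R^{-2}\|\E\|\qquad\text{for }t_0-R^2/4<t<t_0.
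\end{equation}
H\"older's inequality gives (a).

(b) We prove at the same time that
\begin{equation}\label{high}
\|\So\F\|_{L^{9/4}(Q(R/4))}\ls R^{-5/18}\|\F\|.
\end{equation}
For the part of $\F$ with $x\in B_R$, both bounds follow from~\eqref{past}. So let $\F=0$ in $B_R$ for all times, and take $\lambda=1+i\xi$.

Suppose first that $\rho\le R/2$. Let $\f v$ solve~\eqref{res} with the sources $|\lambda|\overline{\hat\A}1_{\Oc\cap B_{R/2}}$ and $\overline{\curl\hat\A}\,1_{B_{R/2}}$, and let $m_{\f v}$ be its energy. By symmetry of the bilinear form and~\eqref{LM},
\[
m(B_{R/2})=\int_{\Oc\setminus B_R}\hat\F\cdot\f v,\qquad m_{\f v}(D)\ls m(B_{R/2}).
\]
Cover $\Oc\setminus B_R$ by balls of radius $R/4$ centred in this set, whose doubles have bounded overlap. Lemma~\ref{lem:decay}(b) gives $m_{\f v}(\Oc\setminus B_R)\ls(\rho/R)^{1-\delta}m_{\f v}(D)$. Therefore
\[
m(B_{R/2})\ls(\rho/R)^{1-\delta}\rho^2\|\hat\F\|^2.
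\]
Now apply Lemma~\ref{lem:decay}(a), and then~\eqref{gaff} to $\hat\E=\lambda\hat\A$ times a cut-off. With $\rho'=\min(\rho,R/2)$ and $\rho'\le\ell\le R/2$, we obtain
\begin{equation}\label{freq}
\|\hat\E\|_{L^2(B_\ell\cap\Om)}+\rho'\|\hat\E\|_{L^6(B_{\ell/2}\cap\Om)}\ls(\ell/R)^{\frac{3-\delta}2}(\rho'/R)^{\frac{1-\delta}2}\|\hat\F\|.
\end{equation}
For $\rho>R/2$, this follows directly from~\eqref{LM} and~\eqref{gaff}.

The frequencies with $\rho'\le2r$ contribute at most $C(r/R)^{2-\delta}\|\F\|$, by~\eqref{freq} with $\ell=2r$. For the other frequencies, $|\xi|\le r^{-2}$. Taking $\ell=\rho'$ and using H\"older's inequality, we find
\[
\|\hat\E\|_{L^2(B_r\cap\Om)}\ls rR^{\delta-2}|\xi|^{-(1-\delta)/2}\|\hat\F\|.
\]
By the Cauchy--Schwarz inequality in $\xi$, their contribution is bounded by $Cr^{1-\delta}R^{\delta-2}\|\F\|$ in $L^\infty(L^2(B_r\cap\Om))$. Since $Q(r)$ has duration $r^2$, this proves (b).

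For~\eqref{high}, take $\delta=1/4$ and $\ell=R/2$ in~\eqref{freq}. Interpolation gives
\[
\|\hat\E\|_{L^{9/4}(B_{R/4}\cap\Om)}\ls R^{-1/6}(\rho'/R)^{5/24}\|\hat\F\|.
\]
The norm of $(\rho'/R)^{5/24}$ in $L^{18}(d\xi)$ is at most $CR^{-1/9}$. So $\hat\E$ is bounded in $L^{9/5}_\xi L^{9/4}_x$ by $CR^{-5/18}\|\F\|$. The inequalities of Minkowski and Hausdorff--Young give~\eqref{high}.

(c) The adjoint of $\So$ is $\So$ with time reversed. Cover $Q(R)\setminus Q(r+d)$ by $C_{R/d}$ forward cylinders of radius $d/8$ whose enlargements of radius $d/2$ miss $Q(r)$. Apply~\eqref{high} to the adjoint on each of them and use duality.
\end{proof}

\subsection{A Morrey estimate for the Joule heat}
\begin{proposition}\label{prop:morrey}
Let $\A$ solve~\eqref{lin} on $(0,T')$ with $\F=\J$, $\G=0$ and $\A(0)=\A_0$, where the data are as in Assumption~\ref{A2}. Suppose that $\sigma$ is constant in $\Sigma$ and satisfies~\eqref{osc} at $X\in\overline\Om\times(0,T']$. Set $\E=0$ for $t<0$. Then, for every $\gamma\in(0,2)$,
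\[
\|\E\|_{L^2(Q(r))}\le C_\gamma r^\gamma\qquad(r\le R_0).
\]
The constant depends on $\sigma$ and $\nu$ only through $N$ and the bounds in~\eqref{lin}.
\end{proposition}
\begin{proof}
Put $\A=\A_0$ and $\nu=\nu_0$ for $t<0$. Then $\A-\A_0$ solves~\eqref{lin} with the sources $\F^0=(\J-\f j_0)1_{t>0}$ and $(\nu_0-\nu)\B_0$. By Lemma~\ref{lem:lin},
\begin{equation}\label{basic}
\|\E\|+\sup_t\|\B(t)\|+[\B]_{1/2}\ls1.
\end{equation}
Freeze $\nu_*=\nu(t_0)$. Let $\sigma_*$ equal $\sigma$ in $\Sigma$ and an arbitrary constant from $[c,C]$ in $\Om$. With $b=\sigma_*-\sigma$, we have for $t<t_0$
\[
\E=\So(b\E)+\f g,\qquad\f g=\So(\F^0,\G),\qquad\G=(\nu_*-\nu)\B-(\nu_*-\nu_0)\B_0.
\]
Fix $\gamma'\in(\gamma,2)$. Splitting a source along the sets $Q_j\setminus Q_{j+1}$, Lemma~\ref{lem:off}(b) gives
\begin{equation}\label{ann}
\|\So\F\|_{L^2(Q_n)}\ls r_n^{\gamma'}\|\F\|+\sum_{j\le n}(r_n/r_j)^{\gamma'}\|\F\|_{L^2(Q_j)}.
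\end{equation}

\emph{The data and the permeability.} We claim that $\|\f g\|_{L^2(Q_n)}\ls r_n^\gamma$. For $\So\F^0$ this follows from~\eqref{ann} and $\|\F^0\|_{L^2(Q_j)}\ls r_j^2$.

Let $\chi_j(t)$ be a cut-off that equals $1$ for $t>t_0-r_j^2$ and $0$ for $t<t_0-2r_j^2$. Put $\G_j=\chi_j(\nu_*-\nu)\B$. By~\eqref{mult} and~\eqref{basic}, $\|\G_j\|_{1/2}\ls r_j^2$. Write
\[
\G=(\G-\G_0)+\sum_{j<n}(\G_j-\G_{j+1})+\G_n.
\]
The first term is independent of $t$ for $t>t_0-r_0^2$, and $\G_j-\G_{j+1}$ vanishes for $t>t_0-r_{j+1}^2$. By Lemma~\ref{lem:off}(a), $\|\So(0,\G)\|_{L^2(Q_n)}\ls(n+1)r_n^2$. This proves the claim.

\emph{Good scales.} Let $M_n=\max_{j\le n}r_j^{-\gamma}\|\E\|_{L^2(Q_j)}$, so that $M_n\le4M_{n-1}$. Integers $L,i\ge1$ and a number $\eps>0$ will be fixed below. Suppose that $\omega_{n-i}\le\eps$, and let $\sigma_*$ be the minimizing constant in~\eqref{osc}.

Put $d=r_n/L$. By the pigeonhole principle there is $r\in[r_n,2r_n-d]$ such that the shell $S=Q(r+d)\setminus Q(r)$ satisfies
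\[
\|\E\|_{L^2(S)}\le L^{-1/2}\|\E\|_{L^2(Q_{n-1})}.
\]
Write $\E=\E'+\f W$ with $\E'=\So(b1_{Q(r)}\E)$. From~\eqref{acc} and $\sigma_*-b=\sigma$ we get
\[
\int_{Q(r)}\sigma|\E'|^2\le\int_{Q(r)}b\f W\cdot\E'.
\]
Hence $\|\E\|_{L^2(Q(r))}\ls\|\f W\|_{L^2(Q(r))}$. Now
\[
\f W=\f g+\So(b1_S\E)+\So(b1_{Q_{n-i}^c}\E)+\So(b1_{Q_{n-i}\setminus Q(r+d)}\E).
\]
We estimate the second term by the choice of $S$ and the third by~\eqref{ann}. For the fourth we use Lemma~\ref{lem:off}(c) and
\[
\|b\E\|_{L^{9/5}(Q_{n-i})}\le\|b\|_{L^{18}(Q_{n-i})}\|\E\|_{L^2(Q_{n-i})}\ls\eps^{1/18}r_{n-i}^{5/18+\gamma}M_{n-1}.
\]
Altogether,
\[
r_n^{-\gamma}\|\E\|_{L^2(Q_n)}\le C+C\big(L^{-1/2}+2^{-i(\gamma'-\gamma)}+C_{L,i}\,\eps^{1/18}\big)M_{n-1}.
\]
Choose first $L$ and $i$, and then $\eps$, so that the factor in front of $M_{n-1}$ is at most $1/2$. Then $M_n\le\max(M_{n-1},2C)$ whenever $\omega_{n-i}\le\eps$. By~\eqref{osc} there are at most $i+2N(\eps/2)/\eps$ other indices $n$, and each costs a factor of at most $4$. Hence $M_n$ is bounded.
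\end{proof}

\subsection{Existence of solutions to the approximate system}
Let $K(\theta)=\int_0^\theta\tilde\kappa$. By Assumption~\ref{A1} there is $\Lambda_1$ with $\Lambda_1\inf(\theta s_\theta)\ge\sup|s_z|\,\sup|\psi_z/\tau|$. Put $\theta_*=\frac12e^{-\Lambda_1T}\inf\theta_0$ and $u_*=K(\theta_*)$. We cut the nonlinearities off below this level. With $\Theta(u)=K^{-1}(\max(u,u_*))$, set
\[
\beta(u,z)=e(\Theta(u),z)+\min(u-u_*,0),\quad g(u,z)=-\frac{\psi_z(\Theta(u),z)}{\tau(\Theta(u))},\quad\hat\sigma(u)=\sigma(\Theta(u)).
\]
Then $c\le\beta_u\le C$ and $|\beta_z|\le C$, and $g$ is bounded and Lipschitz. For $0<h\le1/4$, let $\beta^h$ be a mollification of $\beta$.

For $t\le0$ we put $(u,z,\A)=(K(\theta_0),z_0,\A_0)$ and $f=f_0$. For $t>0$ we introduce a delay:
\[
\t z=g(u(t-h),z),\qquad\sigma^h(t)=\frac1h\int_h^{2h}\hat\sigma(u(t-t'))\,dt'\quad\text{in }\Om.
\]
The field $\A$ solves~\eqref{max} with conductivity $\sigma^h$ and permeability $\mu(z)$. The function $u$ solves~\eqref{heat} with $\beta^h$, $k=\bar\kappa(z)$ and $f=\sigma^h|\E|^2$.

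We will use the standard fact that, for $c\le k\in W^{1,4}(\Om)$, weak solutions of the homogeneous Neumann problem with $\di(k\nabla\varphi)\in L^2$ belong to $H^2(\Om)$. In particular $K(\theta_0)\in H^2$.

Suppose that $u\in H^1(L^2)\cap L^2(H^2)\cap L^\infty$ is known up to time $nh$, and let $T'=\min((n+1)h,T)$. Then $z$, $\sigma^h$ and $\A$ are determined up to $T'$. Moreover, $\nabla z$ and $\nabla\sigma^h$ lie in $L^\infty(L^4)$, and $\t\sigma^h$ is bounded. The next three steps extend $u$ to $T'$. The constants in their numbered estimates do not depend on $h$ or $T'$, except that the one in~\eqref{interp} depends on a lower bound for $T'$.

\emph{The fields.} By Proposition~\ref{prop:osc} and convexity, $\sigma^h$ satisfies~\eqref{osc} uniformly. Proposition~\ref{prop:morrey} gives
\begin{equation}\label{morrey}
\|\E\|_{L^2(Q(r))}\le C_\gamma r^\gamma\qquad\text{for all }\gamma<2,\ r\le R_0,\ X\in\overline\Om\times(0,T'].
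\end{equation}
Take the difference quotient of~\eqref{max} with step $\eps$ and test it with $\f D=(\A(t+\eps)-\A(t))/\eps$. Lemma~\ref{lem:lin}(i), applied to $\A-\A_0$ on $(0,\eps)$, shows that $\|\f D(0)\|_{L^2(\Oc)}\ls1$. The terms involving $\t\nu$ and $\t\J$ are controlled by~\eqref{basic}. As $\eps\to0$ we obtain
\begin{equation}\label{second}
\sup_t\|\E(t)\|^2+\|\t\B\|^2\ls1+\iint|\t\sigma^h||\E|^2<\infty.
\end{equation}

In $\Om$, the current $\f j=\sigma^h\E=-\curl(\nu\B)$ is solenoidal with zero normal trace. Take the Helmholtz decomposition $\E=\f w+\nabla\varphi$ in $\Om$. By~\eqref{gaff}, $\f w\in L^2(H^1)$. Since $\di(\sigma^h\nabla\varphi)=-\nabla\sigma^h\cdot\f w$, we have $\nabla\varphi\in L^2(H^1)$. Hence
\[
Y=1+\|\nabla\f j\|+\|\t\B\|
\]
is finite. From~\eqref{gaff}, \eqref{second} and $\curl\f j=\sigma^h\t\B+\nabla\sigma^h\times\E$ we get
\begin{equation}\label{Y}
Y^2\ls1+\iint\big(|\t\sigma^h|+|\nabla\sigma^h|^2\big)|\E|^2.
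\end{equation}

\emph{Interpolation.} We argue in the spirit of Hedberg~\cite{He}. Let $r\le\min(R_0,\sqrt{T'})$. Cover $\Om$ with bounded overlap by sets $U_i=B_r(x_i)\cap\Om$. Divide $(0,T')$ into intervals $I$ of length between $r^2/2$ and $r^2$. Choose $\varphi_i\in C_c^\infty(U_i)$ with integral one and $|\varphi_i|+r|\nabla\varphi_i|\ls r^{-3}$, and let $\f j_{i,I}$ be the mean of $\int\f j\varphi_i$ over $I$. Poincar\'e's inequality and $\t\f j=-\curl\t(\nu\B)$ give
\[
\sum_{i,I}\|\f j-\f j_{i,I}\|_{L^2(U_i\times I)}^2\ls r^2Y^2.
\]
By~\eqref{morrey}, $|\f j_{i,I}|\le Cr^{-\varsigma}$ with $\varsigma=5/2-\gamma$. Hence $|\{|\f j|>2Cr^{-\varsigma}\}|\ls r^{2+2\varsigma}Y^2$. This is a weak bound with exponent $2+2/\varsigma$, which tends to $6$ as $\gamma\to2$. Therefore
\begin{equation}\label{interp}
\|\E\|_{L^p(\Om_{T'})}^p\le C_pY^2\qquad(p<6).
\end{equation}

\emph{The temperature.} In particular $f\in L^2$, so $u$ exists up to $T'$. By~\eqref{morrey} with $\gamma=7/4$ and Lemma~\ref{lem:bound}, $|u|\ls1$. For a.e.\ $t$ we have $u(t)\in H^2$ and
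\[
k\Delta u=\t\beta^h(u,z)-f-\nabla k\cdot\nabla u.
\]
Put $y(t)=\|\nabla z(t)\|_{L^4}$ and $\zeta(t)=1+\|\t u(t)\|+\|f(t)\|$. The Gagliardo--Nirenberg inequality $\|\nabla u\|_{L^4}^2\ls\|u\|_{L^\infty}\|u\|_{H^2}$ and the $H^2$-estimate for the Neumann Laplacian give
\[
\|u(t)\|_{H^2}+\|\nabla u(t)\|_{L^4}^2\ls\zeta+y^2.
\]
The phase equation gives
\begin{equation}\label{gradz}
|\nabla z(t)|\ls|\nabla z_0|+\int_{-h}^t|\nabla u|.
\end{equation}
So $y(t)\ls1+\int_0^t(\zeta^{1/2}+y)$. With Gronwall's lemma and~\eqref{heat2} we obtain
\begin{equation}\label{H2}
\|\t u\|+\|u\|_{L^2(H^2)}+\|\nabla u\|_{L^4(\Om_{T'})}^2\ls1+\|\E\|_{L^4(\Om_{T'})}^2.
\end{equation}
This completes the induction, so the approximate solution exists on $[0,T]$.

\subsection{\textit{A priori} estimates and convergence of the approximate system}
Now let $T'=T$. The function $\hat\sigma$ is Lipschitz on the range of $u$, which is bounded independently of $h$. We combine~\eqref{Y}, \eqref{H2}, H\"older's inequality and~\eqref{interp}:
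\[
Y^2\ls1+\|\E\|_{L^4(\Om_T)}^4\le1+\|\E\|^{2/3}\|\E\|_{L^5(\Om_T)}^{10/3}\ls Y^{4/3}.
\]
Hence $Y\ls1$. The quantities in~\eqref{second}, \eqref{interp} and~\eqref{H2} are therefore bounded independently of $h$. By~\eqref{gradz}, $z$ is bounded in $L^\infty(W^{1,6})$.

The function $e^h=\beta^h(u,z)$ solves the linear equation
\[
\t e^h-\di(a\nabla e^h-a\beta^h_z\nabla z)=f,\qquad a=k/\beta_u^h,
\]
with zero flux and uniformly H\"older initial values. Both $f$ and $|\nabla z|^2$ are bounded in $L^{11/4}(\Om_T)$, and $11/4>5/2$. After reflection at the boundary, the De Giorgi--Nash theorem~\cite[Ch.~III, \S10]{LSU} bounds $e^h$ in some $C^\alpha(\overline{\Om_T})$. The same then holds for $u$.

Along a subsequence $h\to0$, the functions $u$, $z$ and $\sigma^h$ converge uniformly. By the Aubin--Lions lemma, $\f j$ converges in $L^2(\Om_T)$, and by~\eqref{interp} also in $L^4(\Om_T)$. So the limit solves the cut-off system without delay and inherits all bounds.

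Put $\theta=\Theta(u)$. As long as $u>u_*$, the limit solves~\eqref{sys}. Since $\t e=\theta\t s+\psi_z\t z$, it satisfies
\begin{equation}\label{enteq}
\t s-\di\f q=\pi\ge0.
\end{equation}
The function $\underline\theta(t)=e^{-\Lambda_1t}\inf\theta_0$ satisfies $\t s(\underline\theta,z)\le0$. Comparison as in~\eqref{contr} gives $\theta\ge\underline\theta\ge2\theta_*$. By continuity the cut-off is never active. Equality in~\eqref{entropy} follows from~\eqref{enteq}. Equality in~\eqref{energy} follows from~\eqref{temp} and~\eqref{id}.

It remains to bound $\B$ in $L^\infty(L^6(\Om))$. The current $\curl(\nu\B)=\J-\sigma\E$ is compactly supported in $D$ and lies in $L^\infty(L^2)$. So its Biot--Savart field $\f H_1$ lies in $L^\infty(L^6)$. On a ball $B_{R_0}(x)$ with $x\in\overline\Om$ we have
\[
\nu\B=\f H_1+\nabla\varphi,\qquad\di(\mu\nabla\varphi)=-\di(\mu\f H_1).
\]
We use the following result~\cite[Thm.~1.1]{ERS}. Let $U\supset\overline\Om$ be a ball, and let $\mu$ be elliptic and uniformly continuous on $\Om$ and on $U\setminus\overline\Om$. Then $\di\mu\nabla:W^{1,p}_0(U)\to W^{-1,p}(U)$ is an isomorphism for $1<p<\infty$. Apply this with $p=6$ to $\varphi$ times a cut-off. The resulting bound is uniform in $t$, because $t\mapsto\mu(z(t))$ is continuous in $C(\overline\Om)$.

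\subsection{An additional estimate for smoother free energies}
Under Assumption~\ref{A3}, the coefficients $\beta_u(u,z)$ and $k$ in
\[
\beta_u\t u-k\Delta u=f-\beta_z\t z+\nabla k\cdot\nabla u
\]
are continuous on $\overline{\Om_T}$. We have $\nabla k\in L^\infty(L^6)$ and $\nabla u\in L^2(L^6)\cap L^4(L^4)\subset L^{10/3}(L^{30/7})$. So the right-hand side lies in $L^{5/2}(\Om_T)$. Also $u(0)\in H^2\subset W^{6/5,5/2}$. Maximal $L^p$-regularity for the Neumann problem with continuous coefficients~\cite{DHP} gives $\t u\in L^{5/2}(\Om_T)$. This completes the proof of Theorem~\ref{thm:ex}.\qed

\section{Weak-strong uniqueness}\label{sec:ws}
Let $(\theta,z,\A)$ be a weak entropy solution and $(\tet,\tz,\tilde\A)$ a regular solution with the same data, as in Theorem~\ref{thm:ws}. Constants may depend on both solutions. We follow the relative energy strategy of~\cite{HL}, but replace their functional by a truncated one. Such truncations come from the theory of renormalized solutions; compare~\cite{BM,Fi}.

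\subsection{Relative energy and associated estimates}
Let $u=K(\theta)$, $\tu=K(\tet)$ and $k=\bar\kappa(z)$. In this section $\beta(u,z)=e(K^{-1}(u),z)$, without cut-off. Fix $0<d\le\min(1,\frac12\min\tu)$ and put
\[
T_d(y)=\max(-d,\min(y,d)),\qquad w=T_d(u-\tu),\qquad\Psi=\int_{\tu}^uT_d(y-\tu)\beta_u(y,z)\,dy.
\]
Then $\Psi\ge cw^2$. The functions $\sigma$ and $\psi_z/\tau$ are bounded, and Lipschitz near the range of $\tet$. Since $\mu'$ is locally Lipschitz, it follows that
\begin{equation}\label{point}
|\sigma(\theta)-\sigma(\tet)|\ls|w|,\qquad|\t(z-\tz)|+|\t(\nu-\tilde\nu)|\ls|w|+|z-\tz|,\qquad|z-\tz|\ls\int_0^t|w|.
\end{equation}
The last bound follows from the second by Gronwall's lemma. Since $\A\in C([0,T];V)$, we may integrate~\eqref{id} from $0$ and subtract it from~\eqref{energy}. This gives
\begin{equation}\label{thermal}
\int_\Om e\,\Big|_0^t\le\int_0^t\!\!\int_\Om f,\qquad f=\sigma(\theta)|\E|^2.
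\end{equation}

\subsection{Relative energy inequality}
\begin{proposition}\label{prop:rel}
For a.e.\ $t$,
\[
\int_\Om\Psi(t)+\int_0^t\!\!\int_\Om\Big(k\nabla u\cdot\nabla w+\int_0^w\big(\beta_u(\tu+y,z)\t\tu+\beta_z(\tu+y,z)\t z\big)dy\Big)\le\int_0^t\!\!\int_\Om wf.
\]
\end{proposition}
\begin{proof}
The map $\theta\mapsto s(\theta,z)$ is a diffeomorphism onto $\R$. So we may regard $\Phi=d\,e-\Psi$ as a $C^1$ function of $(s,z,\tu)$. Write $\Psi=w\beta(u,z)-\int_0^w\beta(\tu+y,z)\,dy$, and use $e_\theta=\theta s_\theta$ and $e_z=\psi_z+\theta s_z$. This gives
\[
\Phi_s=(d-w)\theta,\qquad\Phi_z=(d-w)\psi_z+\int_0^w\beta_z(\tu+y,z)\,dy,\qquad\Phi_{\tu}=\int_0^w\beta_u(\tu+y,z)\,dy.
\]
The function $\Phi_s$ is nonnegative and vanishes for large $\theta$. Hence all three derivatives are bounded, and $\Phi_s$ is Lipschitz in $(s,z,\tu)$.

Both $s$ and $\t z$ are Lipschitz functions of $(\log\theta,z)$, so they lie in $L^2(H^1)$. In particular $z_0\in H^1$. The choice $\vartheta=1$ in~\eqref{entropy} shows that $\pi\in L^1(\Om_T)$. The datum $\theta_0=\tet(0)$ is continuous, so it is a uniform limit of smooth positive functions $\theta_0'\le\theta_0$. Inequality~\eqref{entropy} remains true with $\theta_0'$ in place of $\theta_0$.

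For $t<0$, extend $s$ by $s(\theta_0',z_0)$, and extend $\f q$ and $\pi$ by zero. Let the index $h$ denote convolution in time with a nonnegative mollifier supported in $(0,h)$. Then~\eqref{entropy} gives
\[
\int_\Om(\t s_h\,\varphi+\f q_h\cdot\nabla\varphi)\ge\int_\Om\pi_h\varphi\qquad(0<t<T,\ 0\le\varphi\in H^1\cap L^\infty).
\]
Take $\varphi=\Phi_s(s_h,z,\tu)$, use the chain rule and let $h\to0$. Along a subsequence these test functions converge boundedly a.e.\ and weakly in $L^2(H^1)$. Also $\f q_h\to\f q$ in $L^2$ and $\pi_h\to\pi$ in $L^1$. After letting $\theta_0'\to\theta_0$, we obtain
\[
d\int_\Om e\,\Big|_0^t-\int_\Om\Psi(t)+\int_0^t\!\!\int_\Om\big(\f q\cdot\nabla\Phi_s-\Phi_z\t z-\Phi_{\tu}\t\tu\big)\ge\int_0^t\!\!\int_\Om\pi\Phi_s.
\]
By~\eqref{phase},
\[
\pi\Phi_s-\f q\cdot\nabla\Phi_s=(d-w)(f-\psi_z\t z)+k\nabla u\cdot\nabla w.
\]
The terms with $\psi_z$ cancel, and~\eqref{thermal} gives the assertion.
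\end{proof}

\subsection{Dissipative terms}
Suppose that the two solutions agree up to a time $t_1\ge0$. Let $I=(t_1,t_1+\ell)\subset(0,T)$ with $\ell\le1$. From now on, all time integrals are taken over $I$. Put
\[
M^2=\sup_I\|w(t)\|^2+\|\nabla w\|^2,\qquad Z(x)=\int_I|w(x,t)|\,dt.
\]
Then $\|Z\|_{L^6}\ls\ell^{1/2}M$.

Testing the entropy equality of the regular solution with $\tet w$ gives
\[
\int_\Om\big(\beta_u(\tu,\tz)\t\tu+\beta_z(\tu,\tz)\t\tz\big)w+\int_\Om\bar\kappa(\tz)\nabla\tu\cdot\nabla w=\int_\Om w\,\sigma(\tet)|\tilde\E|^2.
\]
We subtract this from Proposition~\ref{prop:rel}. We have $\nabla(u-\tu)\cdot\nabla w=|\nabla w|^2$. The derivatives of $\beta$ are evaluated only on a compact set, where they are Lipschitz. For the Joule heat, $|w|\le1$ and~\eqref{point} give
\[
\big|w\big(f-\sigma(\tet)|\tilde\E|^2\big)\big|\ls|\E-\tilde\E|^2+|\tilde\E|^2w^2.
\]
Using~\eqref{point} and Young's inequality, we find
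\begin{equation}\label{M}
M^2\ls\|\E-\tilde\E\|^2+\iint\big(1+|\t\tu|+|\tilde\E|^2\big)(w^2+Z^2)+\|Z\|_{L^6}^2\|\nabla\tu\|_{L^2(L^3)}^2.
\end{equation}
Let $a',b'$ be conjugate to the exponents in Definition~\ref{def:reg}. Interpolation between $L^\infty(L^2)$ and $L^2(L^6)$ bounds $w$ and $Z$ in $L^{2a'}(L^{2b'})$ by $CM$. So the last two terms of~\eqref{M} are $o(1)M^2$ as $\ell\to0$, uniformly in $t_1$.

\subsection{Remaining terms}
The difference $\A-\tilde\A$ solves~\eqref{lin} with the coefficients of the weak solution and
\[
\F=(\sigma(\tet)-\sigma(\theta))\tilde\E,\qquad\G=(\tilde\nu-\nu)\tilde\B.
\]
Both sources are supported in $\Om$. We have just seen that $\|\F\|\le o(1)M$. By~\eqref{point},
\[
|\G|\ls Z|\tilde\B|,\qquad|\t\G|\ls Z|\t\tilde\B|+(|w|+Z)|\tilde\B|.
\]
In both cases of Definition~\ref{def:reg} we have $\tilde\B\in L^\infty(L^3(\Om))$, and so $\|(|w|+Z)\tilde\B\|\ls M$.

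If $\tilde\B\in W^{1,1}(L^3)$, it follows that $\|\t\G\|_{L^1(L^2)}\ls\ell^{1/2}M$. In the other case we interpolate in time for each fixed $x$:
\begin{align*}
\|\G\|_{1/2}^2&\ls\int_\Om\|\G(x,\cdot)\|_{L^2(I)}\|\t\G(x,\cdot)\|_{L^2(I)}\,dx\\
&\ls\|Z\|_{L^6}^2\|\tilde\B\|_{L^2(L^6(\Om))}\|\t\tilde\B\|_{L^2(L^2(\Om))}+\|Z\|_{L^6}\|\tilde\B\|_{L^2(L^3(\Om))}M\ls\ell^{1/2}M^2.
\end{align*}
Part (i) or part (iii) of Lemma~\ref{lem:lin} now gives $\|\E-\tilde\E\|\le o(1)M$.

By~\eqref{M}, $M=0$ whenever $\ell$ is below a threshold that does not depend on $t_1$. Then $\theta=\tet$ and $z=\tz$ on $I$, and $\A=\tilde\A$ on $I$ by Lemma~\ref{lem:lin}(i). Finitely many steps prove Theorem~\ref{thm:ws}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The solution from Theorem~\ref{thm:ex} is regular with $a=b=5/2$. So (i) follows from Theorem~\ref{thm:ws}.

For (ii), let $O$ range over the orthogonal maps that fix the axis pointwise. Let $O$ act on scalars by composition and on vector fields by $\A\mapsto(\det O)\,O^T\A(O\,\cdot)$. This action preserves $V_M$, the equations and the data. By (i) it preserves the solution. For $\varphi\in C_c^\infty(D)$, the average of $(\det O)\,\varphi\circ O$ over the group is zero. Hence $\int_D\A\cdot\nabla\varphi=0$, that is, $\A(t)\in V_C$. Since~\eqref{max} holds for all test functions in $H_0(\curl)$, we have found a regular solution in $V_C$. Theorem~\ref{thm:ws} applies once more.
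\end{proof}

\end{document}
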